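# Derivative-dependent separation of variables: a complete classification of nonlinear diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all equations $u_t=A(u,u_x)u_{xx}+B(u,u_x)$ and all functions $f(u,u_x)$ with $f_{u_x}\neq0$ for which the ansatz $f=\xi(x)+\tau(t)$ defines a generalized conditional symmetry. Nothing is assumed about the form of $A$, $B$ or $f$. There are exactly fourteen inequivalent families. It follows that the list of Zhang, Lou and Qu is incomplete. Exact solutions are constructed for four families of missing equations.

## 1. Introduction

Exact solutions of nonlinear diffusion equations are commonly found by Lie reduction, by generalized conditional symmetries (GCSs) [1, 2], by invariant subspaces [3], or by separation of variables. Functional separation, $f(u)=\xi(x)+\tau(t)$, is well understood. Doyle [4] studied it geometrically for scalar evolution equations, and Doyle and Vassiliou [5] classified it for $u_t=(D(u)u_x)_x$. Source terms and more general coefficients were treated in [6–8].

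Zhang, Lou and Qu [9] allowed $f$ to depend on the gradient. They introduced the derivative-dependent functional separable solutions (DDFSSs)
$$f(u,u_x)=\xi(x)+\tau(t),\qquad f_{u_x}\ne0, \tag{1.1}$$
of the equation
$$u_t=A(u,u_x)u_{xx}+B(u,u_x),\qquad A\neq0. \tag{1.2}$$
Their determining system led to a transcendental differential equation for $A$, which they solved only in special cases. They obtained eighteen canonical forms and announced the list as complete. Later work applied (1.1) to other classes of equations [10, 11], or applied other ansätze to (1.2) [12]. We know of no solution of the original problem without extra assumptions, and we give one here.

All functions are real and smooth, and all statements are local.

**Definition 1.** A differential function $\eta$ is a GCS of (1.2) if $D_t\eta=0$ whenever (1.2) holds and $D_x^i\eta=0$ for all $i\ge0$. The pair formed by (1.2) and $f$ is *separable* if $\eta=D_xD_tf$ is a GCS.

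This is the condition used in [9]. By Lemma 1 below, it means that there is a full four-parameter family of DDFSSs. Asking for just one DDFSS would be no restriction. Indeed, on any solution with $\partial(u,u_x)/\partial(x,t)\ne0$, both $x$ and $t$ are functions of $(u,u_x)$, and one can take $f=x+\lambda t$ for a suitable $\lambda$.

**Definition 2.** Two pairs are *equivalent* if they are related by
$$u\mapsto\phi(u),\quad x\mapsto\lambda_1x,\quad t\mapsto\lambda_2t,\quad f\mapsto\lambda_3f+\lambda_4,\qquad \phi'\lambda_1\lambda_2\lambda_3\ne0.$$

Our method is to use $f$ itself as a coordinate, as is natural in ordinary functional separation [4, 5]. In this coordinate $A$ turns out to satisfy a linear equation with constant coefficients.

Section 2 derives the determining system and states the classification. Section 3 gives exact solutions, and Section 4 is a discussion. The determining system is solved in Appendix A.

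## 2. Equations with DDFSSs

Put $v=f(u,u_x)$ and solve for $u_x=P(u,v)$. Write $Q=P_v\ne0$, $z=v_x$, $z_1=v_{xx}$ and $z_2=v_{xxx}$. Since $u_{xx}=PP_u+Qz$, equation (1.2) becomes
$$u_x=P,\qquad u_t=aQz+\beta, \tag{2.1}$$
where $a(u,v)=A(u,P)$ and $\beta(u,v)=B(u,P)+aPP_u$. From now on, $\partial_u$ is taken at fixed $v$.

Cross-differentiation of (2.1) gives
$$v_t=w:=az_1+bz^2+cz+d,$$
where
$$Qb=(aQ)_v,\qquad Qc=\beta_v+P(aQ)_u-aQP_u,\qquad Qd=P\beta_u-P_u\beta. \tag{2.2}$$
Hence $\eta=D_xw=a(z_2+K)$, with
$$K=(k_1z+k_2)z_1+k_3z^3+k_4z^2+k_5z+k_6$$
and
$$\begin{aligned}
ak_1&=a_v+2b, & ak_2&=Pa_u+c, & ak_3&=b_v,\\
ak_4&=Pb_u+c_v, & ak_5&=Pc_u+d_v, & ak_6&=Pd_u.
\end{aligned} \tag{2.3}$$

The first lemma is a case of the known correspondence between GCSs and families of solutions [2, 13].

**Lemma 1.** *The following are equivalent.*

(i) *The pair is separable.*

(ii) *Identically in $(u,v,z,z_1)$,*
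$$(aQz+\beta)K_u+wK_v=0. \tag{2.4}$$

(iii) *Every value of $(u,u_x,u_{xx},u_{xxx})$ over the domain is attained by a local DDFSS.*

**Proof.** We have $D_tz=\eta$, $D_tz_1=D_x\eta$ and $D_tz_2=D_x^2\eta$. Where these vanish, $D_t\eta$ is $a$ times the left side of (2.4). These constraints leave $(u,v,z,z_1)$ free. So (i) and (ii) are equivalent, and (iii) implies (ii).

Now consider the vector fields
$$\mathcal X=P\partial_u+z\partial_v+z_1\partial_z-K\partial_{z_1},\qquad \mathcal T=(aQz+\beta)\partial_u+w\partial_v.$$
By the definitions of $w$ and $K$, $[\mathcal X,\mathcal T]=(\mathcal TK)\partial_{z_1}$. If (ii) holds, the fields commute. Their joint flow through any point then solves (2.1), with $v_{xt}=\mathcal Tz=0$. ∎

In the proofs we shrink the domain whenever necessary, so that each function tested either vanishes identically or has no zeros. Since we may start from any open set, the conclusions hold on an open dense set.

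**Lemma 2.** *A pair is separable if and only if*
$$k_1,\ k_3\ \text{ are constant},\qquad k_2=k_2(u),\quad k_4=k_4(u),\qquad k_4'=k_2'\,b/a, \tag{2.5}$$
$$k_{5v}=-k_2'Q,\qquad k_{5u}=k_2'\,c/a, \tag{2.6}$$
$$k_{6v}=-k_2'\,\beta/a,\qquad k_{6u}=k_2'\,d/a. \tag{2.7}$$

**Proof.** The coefficient of $z_1^2$ in (2.4) gives $k_{1v}=k_{2v}=0$. The coefficient of $z_1$ then determines $K_v$, and (2.4) becomes equivalent to
$$K_v=-(k_1'z+k_2')(Qz+\beta/a),\qquad K_u=(k_1'z+k_2')\,w/a.$$
If $k_1'=0$, splitting in $z$ gives exactly (2.5)–(2.7). It remains to exclude $k_1'\ne0$.

Suppose $k_1'\ne0$. The coefficients of $z^3$ and $z^2$ give
$$k_{3v}=0,\qquad k_3'=k_1'\,b/a,\qquad k_{4v}=-k_1'Q,\qquad k_{4u}=(k_1'c+k_2'b)/a.$$
Therefore the functions
$$m=b/a,\qquad r=a_v/a=k_1-2m,\qquad q=Q_v/Q=m-r,\qquad N=qP-Q$$
depend on $u$ only. Put $\rho=a_u/a$, so that $\rho_v=r'$. By (2.3), $k_3=rm$ and
$$c=a(k_2-\rho P),\qquad k_4=rk_2+\rho N+q'P. \tag{2.8}$$
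The equations for $k_3'$ and $k_{4v}$ now read
$$m'(r-2m)=0,\qquad r'N+3m'Q=0.$$

If $m'\ne0$, the second equation makes $Q$ independent of $v$, so $r=m$. The first gives $r=2m$, hence $m=0$, a contradiction.

Thus $m'=0$, $r'=-q'=k_1'\ne0$ and $N=0$. In particular $Q=qP$ and $qP\neq0$. The equation for $k_{4u}$ becomes
$$qk_2'/P=r'(\rho-P_u/P)-r''.$$
Differentiating in $v$ gives $-q^2k_2'/P=2r'^2$. Then $P$ is independent of $v$, which is again a contradiction. ∎

Eliminating $b$ from (2.2) and (2.3), we see that the constancy of $k_1$ and $k_3$ is equivalent to
$$a_{vv}-k_1a_v+2k_3a=0,\qquad Q=C(u)\,e^{k_1v/2}|a|^{-3/2}. \tag{2.9}$$
These relations take the place of the transcendental equation in [9], and they allow the whole system to be solved.

Write $Y_r(y)=y^{r+1}/(r+1)$ for $r\ne-1$, and $Y_{-1}(y)=\ln y$.

**Theorem 1.** *A pair is separable if and only if, near each point of an open dense subset of its domain, it is equivalent to one of the pairs below. Pairs from different families are inequivalent. The letters $r,\mu,\mu_0,\sigma,\kappa,\kappa_i$ denote real constants, arbitrary except as stated.*

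*Class I: $f=y$, where $y=u_x-\mu u$.*

**(E1)** $\quad u_t=u_{xx}+\kappa_1u_x+\kappa_2u+\kappa_3$.

**(E2)** $\quad u_t=e^y(y_x+\kappa_1)+\kappa_2$.

*Class II: $f=\ln|y|$.*

**(E3)** $\quad y=u_x$, and $\kappa_4=0$ unless $r=1$:
$$u_t=y^ry_x+\kappa_1Y_r(y)+\kappa_2+\kappa_3u+\kappa_4u^2.$$

**(E4)** $\quad y=u_x$, and $\kappa_3=0$ unless $r=1$:
$$u_t=uy^ry_x-2Y_{r+1}(y)+\kappa_1+\kappa_2u+\kappa_3u^3.$$

**(E5)** $\quad y=u_x-\mu u-\mu_0$, with $(\mu,\mu_0)\ne(0,0)$ and $r\ne-1$:
$$u_t=y^ry_x+\kappa_1y^{r+1}+\kappa_2(\mu u+\mu_0).$$

**(E6)** $\quad y$ as in (E5), with $\mu\kappa_1=0$:
$$u_t=y^{-1}y_x+\kappa_1\ln y+\kappa_2+\kappa_3u.$$

**(E7)** $\quad y=u_x-\mu-e^u$:
$$u_t=y^{-2}y_x-u_x/y.$$

**(E8)** $\quad y=u_x-u$, with $r\ne-2$:
$$u_t=uy^ry_x-\frac{(2y+u)\,y^{r+1}}{r+2}+\kappa u.$$

**(E9)** $\quad y=u_x-u$:
$$u_t=u^2y^{-3}y_x+4u/y+6+\kappa u.$$

**(E10)** $\quad y=u_x-\mu-e^u$:
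$$u_t=e^u\left(y^{-3}y_x+2y^{-1}-\mu y^{-2}\right)+3.$$

*Class III.*

**(E11)** $\quad f=v$, where $u_x=R(v)$, $R'=e^{-\sigma v}\chi^{-3/2}$, and $\chi>0$ is one of $v,\ \cos v,\ \cosh v,\ \sinh v$:
$$u_t=e^{2\sigma v}\chi(v)\,u_{xx}+\kappa.$$

**(E12)** $\quad f=y^{-2}$, where $y=u_x-u$:
$$u_t=y^{-2}y_x-1/y.$$

**(E13)** $\quad f=y^{-2}$, where $y=u_x-e^u$:
$$u_t=y^{-2}y_x-u_x/y.$$

**(E14)** $\quad f=\ln|\theta^2+\epsilon|$ with $\epsilon=\pm1$, where $\theta>0$ is defined by $u_x-u=R_\epsilon(\theta)$:
$$u_t=\theta_x+\theta,\qquad R_{1}=-\frac1\theta-\arctan\theta,\qquad R_{-1}=\frac1\theta+\frac12\ln\left|\frac{\theta-1}{\theta+1}\right|.$$

*In Classes II and III we take $y>0$, except that both signs are allowed in (E7), (E10) and (E13).*

The proof is in Appendix A. We now compare the result with Theorem 3 of [9], using the arXiv version of that paper.

**Corollary 1.** *The following equations are not equivalent to any equation listed in [9], whatever the function $f$:*

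- *(E9), (E10) and (E14);*
- *(E8) with $r\notin\{0,\pm1,\pm2\}$;*
- *(E5) with $\mu\ne0$ and $r\notin\{0,\pm1,\pm2\}$.*

*Moreover, entry (11) of [9] is not a separable pair.*

**Proof.** An equivalence multiplies $A$ by a constant and $u_x$ by a function of $u$. It therefore preserves rationality of $A_{u_x}/A$ in $u_x$, and all eighteen entries have this property. For (E14),
$$A=\theta^2(\theta^2+\epsilon),\qquad A_{u_x}/A=2\theta(2\theta^2+\epsilon).$$
If the last expression were rational in $u_x$, then $R_\epsilon$ would be an algebraic function, which it is not.

The other equations have $A=g(u)|u_x-n(u)|^r$ with $n\ne0$ and $r\notin\{0,\pm1,\pm2\}$. An equivalence preserves this form, the exponent $r$, and the constancy of $g|n|^r$. The only entry of this form in [9] is (10), in which $g$ and $n$ are constant. In each of our equations $g|n|^r$ is nonconstant.

Entry (11) has $A=1$ and, up to equivalence, $f=\operatorname{arcsinh}\tan(u_x+c_1)$. Then $Q=1/\cosh v$ and $k_1=-2\tanh v$, contrary to (2.5). ∎

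**Corollary 2.** *In every family except (E10), the profiles $z=\xi'(x)$ of all DDFSSs of a given pair satisfy one second-order equation $z''+K(z,z')=0$. For (E10) no such equation exists.*

**Proof.** Appendix A shows that $k_2'\ne0$ only for (E10). If $k_2'=0$, all the $k_i$ are constant by Lemma 2. If $k_2'\neq0$, then $K_u=k_2'w/a\not\equiv0$. By Lemma 1, the values of $(z,z',z'')$ then fill an open set. ∎

**Remark.** Several parts of the list are known or are related to known equations.

- Apart from misprints, (E1)–(E3), (E6), (E12), (E13) and parts of (E4), (E5), (E8) and (E11) appear in [9].
- Family (E11) consists of potential forms of equations found by Doyle and Vassiliou [5]; see also [14].
- Family (E8) is mapped into (E4) by $\tilde u=e^{-x}u$, $d\tilde x=e^{-(r+1)x/(r+2)}dx$. This change depends on $x$ and is not an equivalence in the sense of Definition 2 or of [9].
- For (E14), the function $u_x-u$ solves a reaction–diffusion equation of the type studied in [6]. We claim no novelty for that reduced equation.

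## 3. Explicit exact DDFSSs

We now integrate four of the families in Corollary 1. The formulas hold wherever they are real and nonsingular.

**Example 1.** For (E8), let $\Pi$ be a quadratic polynomial, and put
$$u=e^xT(t)\Delta,\qquad \Delta=Z(x)-\zeta(t),\qquad Z'^{\,r+2}=(r+2)e^{-(r+1)x}\Pi(Z).$$
Then $y=Te^xZ'$ is a product, and
$$y^{r+2}=(r+2)e^xT^{r+2}\Pi(Z),\qquad y^ry_x-\frac{y^{r+1}}{r+2}=T^{r+1}\Pi'(Z).$$
A quadratic satisfies $\Delta\Pi'(Z)-2\Pi(Z)=-\Delta\Pi'(\zeta)-2\Pi(\zeta)$. So (E8) reduces to
$$T'=\kappa T-T^{r+2}\Pi'(\zeta),\qquad \zeta'=2T^{r+1}\Pi(\zeta).$$
This system has the integral $T^2\Pi(\zeta)=Ce^{2\kappa t}$. Hence $Z$ and $\zeta$ follow by quadratures.

**Example 2.** For (E9), use the same form of $u$, but let $\Pi$ be a cubic and define $Z(x)$ by $\Pi(Z)=e^{-x}$. Then $y=-T/\Pi'(Z)$, and (E9) becomes
$$T'\Delta-T\zeta'=\Delta^2\Pi''(Z)-4\Delta\Pi'(Z)+6\Pi(Z)+\kappa T\Delta.$$
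The operator $\Delta^2\partial_\Delta^2-4\Delta\partial_\Delta+6$ multiplies $\Delta^j$ by $(j-2)(j-3)$. Expanding $\Pi$ about $\zeta$, we obtain
$$T'=\kappa T+2\Pi'(\zeta),\qquad T\zeta'=-6\Pi(\zeta).$$
Thus $T^3\Pi(\zeta)=Ce^{3\kappa t}$, and $\zeta$ follows by one quadrature.

**Example 3.** The exceptional equation (E10) is solved by means of a third-order linear equation. Let $W'''(s)=\lambda W(s)$, and define $s(x)$ by $W(s)\,s_x=e^{\mu x}$. Put
$$T=(Ce^{3t}-\lambda)^{-1/3},\qquad J=TW-T^2W'+T^3W'',\qquad H=-\frac{J}{1+\lambda T^3}.$$
Then
$$u=\mu x-\ln H$$
is a DDFSS.

To check this, note that $H+TH_s=-TW$. This gives $y=e^{\mu x}/(TW)$, which is a product. It follows that
$$y^{-3}y_x-\mu y^{-2}=-T^2e^{-\mu x}W',$$
so (E10) reads $H_t=T^2W'-2TW-3H$. On the other hand, $T'=-T(1+\lambda T^3)$ implies
$$H_t=TJ_T-3J-3H=T^2W'-2TW-3H.$$

**Example 4.** For (E14), we have $R_\epsilon'=1/[\theta^2(\theta^2+\epsilon)]$ and
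$$d(e^{-x}u)=e^{-x}\left[R_\epsilon(\theta)\,dx+(\theta_x+\theta)\,dt\right]. \tag{3.1}$$
The form on the right is closed exactly when $R_\epsilon(\theta)_t=\theta_{xx}-\theta$. For $V=\theta^2+\epsilon$ this condition is
$$V_t/V=(V-\epsilon)V_{xx}-\tfrac12V_x^2-2(V-\epsilon)^2.$$
Substitution shows that it is satisfied by
$$V=T(t)\left(c_0+c_1e^{2x}+c_2e^{-2x}\right),\qquad T'=-2T\left[(c_0T-\epsilon)^2-4c_1c_2T^2\right].$$
The function $u$ is then obtained by integrating (3.1).

## 4. Summary and discussion

We have solved the classification problem posed in [9], with no assumption on the form of $A$, $B$ or $f$. The answer consists of fourteen families, and after a change of $u$ no arbitrary function remains. Among the equations missing from [9] are (E9), which is solved by a cubic equation and a quadrature, and (E14), which has a transcendental diffusion coefficient. Also missing is (E10), the only family whose spatial profiles obey no common second-order equation.

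Two questions remain open here. The first is the classification for fully nonlinear or higher-order equations, where the argument of Lemma 1 still applies but the splitting changes. The second is the description of pairs that have only a three-parameter family of DDFSSs.

## Appendix A. Proof of Theorem 1

We solve (2.5)–(2.7), treating separately the cases in which $a_v/a$ does not, or does, depend on $v$.

Suppose first that $r=a_v/a$ is independent of $v$. By (2.9), $r^2-k_1r+2k_3=0$. So $r$, $m=b/a$ and $q=m-r$ are constant. After scaling $v$ and changing $u$, we have
$$a=g(u)e^{rv},\qquad Q=e^{qv},\qquad q\in\{0,1\}.$$
If $q=0$, we may also assume $r\in\{0,1\}$.

Put $\rho=g'/g$ and $N=qP-Q$. Formula (2.8) remains valid. Together with (2.2), it shows that (2.5) is equivalent to
$$\beta_v=aQ(k_2-2\rho P+P_u),\qquad (\rho N)'=qk_2',\qquad k_2=k_2(u). \tag{A.1}$$
We remain free to scale $t$, to translate $u$, and to scale $u$ and $x$ by a common factor.

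### A.1. The case $q=0$

Here $P=v+n(u)$ and $N=-1$, so $\rho$ is constant. From (2.2) and (2.3),
$$d=P\beta_u-n'\beta,\qquad ak_5=\beta_u+P(c_u+\beta_{uv})-n'\beta_v.$$
By (2.8) and (A.1), $k_5$ is a quadratic polynomial in $v$, plus a multiple of $e^{-v}$ when $r=1$. The coefficient of $v^2$ is $-(4-r)\rho^2$. But (2.6) makes $k_5$ affine in $v$. So $\rho=0$, and we take $g=1$.

Put $h=k_2+n'$. Then $\beta=hv+\beta_0(u)$ if $r=0$, and $\beta=he^v+\beta_0(u)$ if $r=1$. In both cases
$$k_5=e^{-rv}\beta_u+(k_2'+h')P-n'h.$$
Conditions (2.6) give
$$h'=-(r+1)k_2',\qquad r\beta_0'=0,\qquad k_2''=0.$$

If $k_2'\ne0$, cross-differentiation of (2.7) gives $d_v-rd+\beta_u=0$. The coefficient of $v$ in this equation is $3h'$ when $r=0$, and the coefficient of $e^v$ is $2h'$ when $r=1$. So $h'=0$, a contradiction.

Hence $k_2'=h'=n''=0$, and constancy of $k_5$ gives $\beta_0''=0$. Then $d_u=P\beta_{uu}-n''\beta=0$, so $k_6=0$ and all conditions hold. A shift of $v$ removes the constant term of $n$. We obtain **(E1)** for $r=0$ and **(E2)** for $r=1$.

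### A.2. The case $q=1$

Put $y=e^v$. Then $P=y+n(u)$, $N=n$, and the equation is $u_t=gy^ry_x+\beta$. Write $[n,\psi]=n\psi_u-n'\psi$.

Conditions (A.1) say that $k_2=\rho n+\delta$ for a constant $\delta$, and that
$$\beta_y=hy^r-2g'y^{r+1},\qquad h=\delta g-[n,g]. \tag{A.2}$$
Also $c=y^r(\delta g-g'y)$. Below, $\beta_0(u)$ denotes the function arising on integration of (A.2).

Integrating (2.6) gives $k_2'=\gamma g$ and $k_5=\delta\rho n+\nu-\gamma gy$, where $\gamma$ and $\nu$ are constants. By (2.3), conditions (2.6) are therefore equivalent to
$$(ng'/g)'=\gamma g, \tag{A.3}$$
$$d_y=g''y^{r+1}+(ng''-\delta g'-\gamma g^2)y^r+\nu gy^{r-1}. \tag{A.4}$$

By (2.2), $d=\beta_u+[n,\beta]/y$. Hence
$$[n,\beta]=y^2\beta_{uy}+y[n,\beta_y]-y^2d_y.$$
Using (A.2), we can thus rewrite (A.4) as
$$[n,\beta]=-3g''y^{r+3}+e_2y^{r+2}+e_1y^{r+1}, \tag{A.5}$$
where
$$e_2=2(\delta+n')g'+n''g-4ng''+\gamma g^2,\qquad e_1=[n,h]-\nu g.$$
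Differentiating (A.5) in $y$ and comparing with (A.2) gives, in particular,
$$(r+3)g''=0,\qquad (r+2)e_2=-2[n,g']. \tag{A.6}$$

Finally, (2.7) reads
$$yk_{6y}=-\gamma y^{-r}\beta,\qquad k_{6u}=\gamma y^{-r}d,\qquad\text{where } k_6=\frac{(y+n)d_u}{gy^r}. \tag{A.7}$$
Conditions (A.2), (A.3), (A.5) and (A.7) are together necessary and sufficient.

**(a) Let $\gamma=0$ and $n=0$.** Then (A.5) says that $g''=\delta g'=\nu=0$. So we may take either $g=1$, or $g=u$ and $\delta=0$. Now $d_u=\beta_0''$, and (A.7) says that $\beta_0''y^{1-r}/g$ is constant. Either $\beta_0''=0$, or $r=1$ and $\beta_0''$ is a constant multiple of $g$. This gives **(E3)** and **(E4)**.

Next suppose that $\gamma=0$ and $n\ne0$. Then $k_6$ is constant. By (A.4), $d_u$ continues analytically in $y$ to the point $y=-n\ne0$. Evaluating $(y+n)d_u=k_6gy^r$ there gives $k_6=0$. So in cases (b) and (c) below, (A.7) is equivalent to $d_u=0$.

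**(b) Let $\gamma=0$, $n\ne0$ and $g'=0$.** Take $g=1$. Then
$$h=\delta+n',\qquad e_2=n'',\qquad \beta=hY_r+\beta_0,$$
and (A.6) gives $(r+2)n''=0$.

If $n''=0$, then $h$ and $e_1$ are constant, and $e_1$ is free because $\nu$ is free. Equation (A.5) reads
$$[n,\beta_0]-n'hY_r=e_1y^{r+1}.$$
For $r\ne-1$ this requires $[n,\beta_0]=0$, so $\beta_0$ is a constant multiple of $n$. For $r=-1$ it requires that $n'h=0$ and that $[n,\beta_0]$ be constant; the latter means $\beta_0''=0$. In both cases $d=\beta_0'+e_1y^r$ is independent of $u$. We obtain **(E5)** and **(E6)**.

If $n''\ne0$, then $r=-2$ and $\beta=\beta_0-h/y$. Equation (A.5) becomes
$$[n,\beta_0]=n'',\qquad 2[n,h]=\nu.$$
Also $d=\beta_0'-\nu/(2y^2)$, so $\beta_0''=0$. Differentiating the two displayed relations gives $n'''=-\beta_0n''$ and $nn'''=hn''$. Hence $h=-\beta_0n$.

The derivative of this relation is $n''=-n\beta_0'-n'\beta_0$. Comparison with $[n,\beta_0]=n''$ gives $\beta_0'=0$. Thus $\beta_0=-\sigma$ is a nonzero constant, $n''=\sigma n'$ and $h=\sigma n$. All conditions then hold with $\nu=0$. Scaling, translation and, if necessary, $x\mapsto-x$ give **(E7)**.

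**(c) Let $\gamma=0$, $n\ne0$ and $g'\ne0$.** By (A.3), $ng'=\mu g$ for a constant $\mu\ne0$. By (A.4) and $d_u=0$,
$$g'''=0,\qquad (ng''-\delta g')'=0,\qquad \nu=0.$$

If $g''=0$, we normalize to $g=n=u$. Then $h=\delta u$, $e_1=0$ and $e_2=2(\delta+1)$. Equation (A.6) gives $(r+2)(\delta+1)=1$. So $r\ne-2$ and
$$\beta=-\frac{(2y+u)y^{r+1}}{r+2}+\beta_0.$$
Now (A.5) reduces to $u\beta_0'=\beta_0$, so $\beta_0=\kappa u$. The function $d=\kappa+y^{r+1}/(r+2)$ is independent of $u$. This is **(E8)**.

If $g''\ne0$, then $r=-3$, and we may take $g=u^2+g_0$. The expression
$$ng''-\delta g'=\mu(u+g_0/u)-2\delta u$$
must be constant, so $g_0=0$ and $\mu=2\delta$. After scaling, $n=u$ and $\delta=1$. Then $h=e_1=e_2=0$ and $\beta=4u/y+\beta_0$. Equation (A.5) reads $u\beta_0'-\beta_0=-6$, so $\beta_0=6+\kappa u$. The function $d=\kappa-2/y$ is independent of $u$. This is **(E9)**.

**(d) Let $\gamma\ne0$.** By (A.3), $g'\ne0$. Cross-differentiation of (A.7) gives
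$$yd_y-rd+\beta_u=0. \tag{A.8}$$
Differentiate this in $y$ and use (A.2) and (A.4). Only the terms in $y^r$ survive, and they give $n''=\gamma g$. Then (A.3) yields, for a constant $\mu$,
$$ng'=(n'+\mu)g,\qquad ng''=\gamma g^2+\mu g'.$$

If $g''=0$, the second relation would make $g$ constant. So $g''\ne0$ and $r=-3$. The second equation in (A.6) now becomes
$$Mg'=2\gamma g^2,\qquad M=2n'+\delta-3\mu.$$
Since $M'=2\gamma g$, the ratio $M/g$ is constant. Hence $g'/g$ is constant, and we normalize to $g=e^u$. It follows that
$$n=\mu+\gamma g,\qquad \delta=3\mu,\qquad h=e_2=2\mu g,\qquad \beta=g\left(\frac2y-\frac\mu{y^2}\right)+\beta_0.$$

Equation (A.5) holds exactly when $\nu=3\mu^2$ and $[n,\beta_0]=-3g$. In that case
$$d=\beta_0'-g\,(y^2-\mu y+\mu^2)/y^3.$$
The left side of (A.8) equals $4\beta_0'$. So $\beta_0$ is constant, and $\beta_0=3/\gamma$. Finally,
$$k_6=-y^3-\mu^3-\gamma g\,(y^2-\mu y+\mu^2),$$
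which satisfies both equations in (A.7).

A translation of $u$, a scaling of $t$ and, if necessary, $(x,t)\mapsto(-x,-t)$ give $\gamma=1$. This is **(E10)**.

### A.3. The case in which $a_v/a$ depends on $v$

Now $b/a=(k_1-a_v/a)/2$ depends on $v$, so (2.5) forces $k_2'=0$. Hence all the $k_i$ are constant.

Fix $u$. By (2.9), $a$ and $a_u$ extend to entire functions of $v$. Since $a$ is not a pure exponential, it has a complex zero $v_0$. This zero is simple, because $a$ solves a second-order linear equation.

We continue our identities analytically to a punctured neighbourhood of $v_0$ and expand in $\omega=(v-v_0)^{1/2}$. Entire functions of $v$ are even in $\omega$, whereas $Q$ is odd, of order $\omega^{-3}$. Let $\hat R$ and $\hat S$ be the odd primitives of $Q$ and $aQ$ with respect to $v$. Their orders are $\omega^{-1}$ and $\omega$, and $P-\hat R$ is independent of $v$.

**Step 1: $a$ is independent of $u$.** Insert $b=(k_1a-a_v)/2$ and $c=k_2a-Pa_u$ into the equation for $k_4$ in (2.3). This gives
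$$P(k_1a_u-3a_{uv})-2Qa_u=2k_4a-2k_2a_v. \tag{A.9}$$
Its odd part is $\hat R(k_1a_u-3a_{uv})=2\hat R_va_u$.

If $a_u\not\equiv0$, let $j\ge0$ be its order at $v_0$ in the variable $v$. Dividing by $\hat Ra_u$ and comparing residues gives $3j=1$, which is impossible. So $a_u=0$ for every $u$. Then (A.9) gives $k_2=k_4=0$, and therefore $c=0$.

**Step 2: the remaining conditions.** Change $u$ so that $Q=Q(v)$. Then $P_u=n'(u)$ for some function $n$, and $c=0$ means $\beta_v=aQn'$. Thus
$$P=\hat R+\hat n(u),\qquad \beta=n'\hat S+\hat\beta(u),\qquad \hat n'=n',$$
where $\hat n$ and $\hat\beta$ may be complex.

The remaining conditions are $d_v=k_5a$ and $Pd_u=k_6a$. The first makes $d_u$ independent of $v$. The odd part of the second then gives $d_u=0$, and so $k_6=0$.

The odd and even parts of $Qd=P\beta_u-n'\beta$ are
$$Qd=\hat\beta'\hat R+(\hat nn''-n'^2)\hat S,\qquad n''\hat R\hat S+\hat n\hat\beta'-n'\hat\beta=0.$$
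The right side of the first equation is $O(\omega^{-1})$, so $d(v_0)=0$. Also $d'(v_0)=k_5a(v_0)=0$. Hence $Qd=O(\omega)$, which forces $\hat\beta'=0$. We are left with
$$Qd=(\hat nn''-n'^2)\hat S,\qquad n''\hat R\hat S=n'\hat\beta. \tag{A.10}$$

In each case below we find that $d=d(v)$ and that $d'/a$ is constant. Together with (2.9) and $c=0$, this proves sufficiency.

**(a) Let $n'=0$.** Then $\beta$ is constant and $d=0$. Up to equivalence, the real non-exponential solutions of (2.9) are $a=e^{2\sigma v}\chi(v)$, with $k_1=4\sigma$ and $\chi$ as in the theorem. This is **(E11)**.

**(b) Let $n''\ne0$.** By (A.10), $\hat R\hat S$ is constant, so $\hat S=-a\hat R$. Differentiation gives $2a\hat R'+a'\hat R=0$, whence $Q\propto a'a^{-3/2}$.

Comparison with (2.9) gives $a'\propto e^{k_1v/2}$, and then $k_1a'=4k_3a$. Since $a$ is not exponential, $k_1=k_3=0$. So $a$ is affine, and we normalize to
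$$a=v>0,\qquad \hat R=y=v^{-1/2},\qquad \hat S=-1/y. \tag{A.11}$$
Now $\hat n$ is real, and we take $n=\hat n$. Equations (A.10) read
$$n''=-\hat\beta n',\qquad d=2(nn''-n'^2)v^2.$$
The first gives $n=n_0+n_1e^{\sigma u}$ with $\sigma=-\hat\beta$ and $\sigma n_1\ne0$. Then $nn''-n'^2=\sigma n_0n'$, so $d_u=0$ requires $n_0=0$, and $d=0$. Scaling, translation and, if necessary, $x\mapsto-x$ give **(E13)**.

**(c) Let $n''=0$ and $n'\ne0$.** We normalize to $n'=1$. Equations (A.10) give $\hat\beta=0$ and $Qd=-\hat S$. So $k_5\ne0$, and $d$ has a zero of order exactly two at $v_0$.

Differentiation gives $(Qd)'=-Qd'/k_5$. Thus $Q'/Q$ is a constant multiple of $d'/d$, and the residues at $v_0$ show that the constant is $-3/4$. Since $Q\propto e^{k_1v/2}(d')^{-3/2}$, we obtain
$$(\sqrt d\,)'\propto e^{k_1v/3}.$$

If $k_1=0$, then $a$ is affine. With the normalization (A.11) we have $d=-2v^2$, and we obtain **(E12)**.

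If $k_1\ne0$, scale $v$ so that $k_1=3$. Then $d\propto(e^v-e^{v_0})^2$ and $a\propto e^v(e^v-e^{v_0})$. The number $e^{v_0}$ is real, and a shift of $v$ makes it $\pm1$.

Put $\theta=|e^v-e^{v_0}|^{1/2}$. Then $e^v=|\theta^2+\epsilon|$ for some $\epsilon=\pm1$. After scaling $t$ and $u$,
$$a=\theta^2(\theta^2+\epsilon),\qquad Q=\tfrac12\theta^{-3},\qquad \hat S=\theta,\qquad P_\theta=\frac1{\theta^2(\theta^2+\epsilon)}.$$
So $u_t=\theta_x+\theta$ and, after a translation of $u$, $u_x=u+R_\epsilon(\theta)$. Here $d=-2\theta^4$ and $d_v=-4a$. This is **(E14)**.

### A.4. Inequivalence

An equivalence multiplies $a$ by a constant, multiplies $P$ by a function of $u$, and changes $v$ affinely. It therefore preserves the division into cases A.1, A.2 and A.3. It also preserves the normalized value of $r$ and the property that $a$ is affine in $v$.

All our normal forms have $Q_u=0$, so an equivalence between two of them is affine in $u$. It therefore preserves the vanishing of $g'$, $g''$, $n'$ and $n''$, and in case A.2 that of $n$. These data distinguish the fourteen families. ∎

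## References

1. A. S. Fokas and Q. M. Liu, *Phys. Rev. Lett.* **72** (1994), 3293.
2. R. Z. Zhdanov, *J. Phys. A* **28** (1995), 3841.
3. V. A. Galaktionov and S. R. Svirshchevskii, *Exact Solutions and Invariant Subspaces of Nonlinear Partial Differential Equations in Mechanics and Physics*, Chapman & Hall/CRC, 2007.
4. P. W. Doyle, Separation of variables for scalar evolution equations in one space dimension, *J. Phys. A* **29** (1996), 7581.
5. P. W. Doyle and P. J. Vassiliou, Separation of variables for the 1-dimensional non-linear diffusion equation, *Int. J. Non-Linear Mech.* **33** (1998), 315.
6. C. Z. Qu, S. L. Zhang and R. C. Liu, Separation of variables and exact solutions to quasilinear diffusion equations with nonlinear source, *Physica D* **144** (2000), 97.
7. P. G. Estévez, C. Z. Qu and S. L. Zhang, Separation of variables of a generalized porous medium equation with nonlinear source, *J. Math. Anal. Appl.* **275** (2002), 44.
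8. S. L. Zhang, S. Y. Lou and C. Z. Qu, Variable separation and exact solutions to generalized nonlinear diffusion equations, *Chin. Phys. Lett.* **19** (2002), 1741.
9. S. L. Zhang, S. Y. Lou and C. Z. Qu, New variable separation approach: application to nonlinear diffusion equations, arXiv:nlin/0210017 (2002).
10. S. L. Zhang, S. Y. Lou and C. Z. Qu, The derivative-dependent functional variable separation for the evolution equations, *Chinese Phys.* **15** (2006), 2765.
11. S. L. Zhang, Variable separation and exact separable solutions for equations of type $u_{xt}=A(u,u_x)u_{xx}+B(u,u_x)$, *Commun. Theor. Phys.* **45** (2006), 969.
12. F. Y. Ji and S. L. Zhang, New variable separation solutions for the generalized nonlinear diffusion equations, *Chin. Phys. B* **25** (2016), 030202.
13. M. Kunzinger and R. O. Popovych, Generalized conditional symmetries of evolution equations, arXiv:1011.0277.
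14. P. Broadbridge and P. Vassiliou, The role of symmetry and separation in surface evolution and curve shortening, *SIGMA* **7** (2011), 052.
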